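\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mE}{\mathbb E}
\newcommand{\mF}{\mathbb F}
\newcommand{\mX}{\mathbb X}
\newcommand{\mY}{\mathbb Y}
\newcommand{\bP}{\bar P}
\newcommand{\bQ}{\bar Q}
\newcommand{\ti}{\tilde}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ark}{ar}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Extending weakly polynomial functions]{Extending weakly polynomial functions from varieties of rank linear in the codimension}
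\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a finite or algebraically closed field, and let $X\subset k^n$ be cut out by $c$ polynomials of degree at most $d$. Kazhdan and Ziegler proved that a function which has degree $\le a$ on every affine subspace of $X$ extends to a polynomial of degree $\le a$, provided that $|k|>ad$ and that the rank of the equations exceeds a bound depending on $a$, $c$ and $d$. We show that rank $C_dc$ suffices, simultaneously for all $a<|k|$. Linear growth in $c$ is necessary. Under the same hypothesis the extension is unique modulo the equations, so the Nullstellensatz holds for $X$ in all degrees less than $|k|$.

The proof continues the function to a larger field, and then reconstructs it from its expansions along the conics through one point.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is a finite or algebraically closed field, $V$ is a finite-dimensional $k$-vector space and $d\ge2$. We fix a family $\bP=(P_1,\dots,P_c)$ of polynomials on $V$, of degrees $1\le d_i\le d$. We write $\mX$ for the scheme $\{\bP=0\}$ and $X$ for $\mX(k)$. Polynomials are formal. In particular, a polynomial map $\gamma$ takes values in $\mX$ if $\bP\circ\gamma$ is the zero polynomial.

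\begin{definition}
\begin{enumerate}
\item A function $f:X\to k$ is \emph{weakly polynomial} of degree $\le a$ if $f\circ\gamma$ is a polynomial function of degree $\le a$ for every affine map $\gamma:k^m\to\mX$.
\item $X$ has the property $\star_a$ if all such functions extend to polynomials of degree $\le a$ on $V$.
\end{enumerate}
\end{definition}

For $|k|>d$ this is the definition of Kazhdan and Ziegler \cite{KZ1}. For $|k|\le d$ it asks no more of $f$ than theirs, so our results hold with either definition.

For a polynomial $P$ of degree $e$, let $P^{\rm top}$ be its homogeneous part of degree $e$, and let $\ti P(h_1,\dots,h_e)=\Delta_{h_1}\cdots\Delta_{h_e}P$ be the associated multilinear form.

\begin{definition}[Rank]
\begin{enumerate}
\item The \emph{Schmidt rank} of a form is the least number of products of forms of lower degree which add up to it. The \emph{partition rank} of a multilinear form is defined in the same way, with factors multilinear in complementary sets of arguments. A non-zero linear form has infinite rank.
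\item Over $\mF_q$, the \emph{bias} of a multilinear form $T$ is $\mE\,\chi(T)\ge0$, where $\chi$ is a non-trivial additive character. Its \emph{analytic rank} is $-\log_q\mE\,\chi(T)$.
\item $r(\bP)$ is the least Schmidt rank of a non-trivial $k$-linear combination of forms $P_i^{\rm top}$ of one degree. Likewise $\pr(\bP)$ and $\ark(\bP)$ are the least partition rank and the least analytic rank of such a combination of the $\ti P_i$.
\end{enumerate}
\end{definition}

Up to $1$, $r(\bP)$ is the rank used in \cite{KZ1}. In characteristic $0$ or $>d$ we have $r(\bP)\le\pr(\bP)$. In every characteristic $\pr(\bP)$ is at least the non-classical rank used in \cite{KZ2}.

Kazhdan and Ziegler \cite{KZ1,KZ2} proved $\star_a$ when $|k|>ad$ and the rank exceeds a bound $r(a,d,c)$. Our main result removes the dependence on $a$ and gives the optimal dependence on $c$.

\begin{theorem}\label{main}
For every $d$ there is a constant $C_d$ such that, if $\pr(\bP)\ge C_dc$, the following hold for all $a<|k|$.
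\begin{enumerate}
\item $X$ has the property $\star_a$.
\item Every polynomial of degree $\le a$ vanishing on $X$ equals $\sum G_iP_i$ with $\deg G_i\le a-d_i$.
\end{enumerate}
\end{theorem}

We prove it in the following explicit form.

\begin{theorem}\label{explicit}
The conclusions of Theorem \ref{main} hold in each of these cases.
\begin{enumerate}
\item $k$ is finite and $\ark(\bP)\ge24\cdot22^d(d+1)^{30}c$.
\item $k$ is algebraically closed and $\pr(\bP)\ge6\cdot4^d(d+1)^{29}c$.
\item $k$ is algebraically closed, of characteristic $0$ or $>d$, and $r(\bP)\ge6(d+1)^{30}c$.
\end{enumerate}
\end{theorem}

Chen and Ye \cite[Theorem 1.1]{CY} showed that over every finite field the partition rank of an $e$-linear form is at most its analytic rank times a constant depending only on $e$. So Theorem \ref{explicit} implies Theorem \ref{main}. This is our only use of \cite{CY}.

The next example shows that the bound cannot be sublinear in $c$, for any $a$.

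\begin{example}
Assume that the characteristic is $0$ or $>d$. Recall that a diagonal form with $s$ non-zero coefficients has Schmidt rank $\ge s/2$, since its singular locus has codimension $s$.
\begin{enumerate}
\item Let $k$ be algebraically closed, let $\alpha_1,\dots,\alpha_{2c}\in k$ be distinct, and put $P_i=x_i+\sum_{j=1}^{2c}\alpha_j^{i-1}x_j^d$. Then $r(\bP)>c/2$. The origin is a non-isolated point of $X$, and by Vandermonde it lies on no line of $X$. Its indicator function is weakly polynomial of degree $0$ and is not a polynomial.
\item Let $k=\mF_q$ and $c>d$, and view $X=\{y=x^d\}\subset\mF_{q^c}^2$ as a variety of codimension $c$ over $k$. For $\alpha\ne0$ the form $\Tr(\alpha x^d)$ becomes diagonal in $c$ variables over $\bar k$, so $r(\bP)\ge c/2$. Since $X$ contains no line, every function on it is weakly polynomial of degree $0$. The indicator of a point has degree $c(q-1)$ in $x\in k^c$, which exceeds $ad$ when $a<q$. So $\star_a$ fails for every $a<q$.
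\end{enumerate}
\end{example}

\begin{remark}
Over $\mF_q$, part (2) of Theorem \ref{main} fails for all $a\ge q$, because of the polynomials $x_i^q-x_i$. We do not treat part (1) for $a\ge q$, but some restriction on $a$ is needed there too. On the quadric $P=\sum_{i=1}^nx_iy_i=0$, $n\ge3$, every function is weakly polynomial of degree $\le n(q-1)$. A polynomial $F$ of that degree satisfies $\sum_XF=\sum_V(1-P^{q-1})F=0$, so the indicator of a point does not extend.
\end{remark}

To describe the proof we need two more definitions. Put
\[
L=(d+1)^{29}c.
\]

\begin{definition}
For $B\subset k^N$ let $\cd(B)$ be $N-\log_{|k|}|B|$ if $k$ is finite, and the codimension of the Zariski closure of $B$ otherwise. We call $B$ \emph{small} if $\cd(B)\ge L$, and \emph{large} if $\cd(B)\le L/2$.
\end{definition}

\begin{definition}
\begin{enumerate}
\item A \emph{type} on an affine space $U$ is a family $R=(R_1,\dots,R_c)$ of polynomials on $U$ with $\deg R_i\le d_i$. The type of an affine map $\phi:U\to V$ is $\bP\circ\phi$.
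\item The map $\phi$ is \emph{free} if, for every affine space $U'\supset U$ of dimension $\le29$ and every type $R$ on $U'$ extending $\bP\circ\phi$, it extends to an affine map $U'\to V$ of type $R$.
\item $\bP$ is \emph{flexible} if for each $l\le29$ the non-free affine maps $k^l\to V$ form a subset of $V^{l+1}$ with $\cd\ge4L$.
\end{enumerate}
\end{definition}

The following relative version of the universality theorem of \cite{KZ1,KZ2} is proved in Appendix \ref{counting}.

\begin{proposition}\label{flex}
$\bP$ is flexible if $k$ is finite and $\ark(\bP)\ge6\cdot2^dL$. It is also flexible in cases (2) and (3) of Theorem \ref{explicit}.
\end{proposition}

The first step of the proof enlarges the field.

\begin{theorem}\label{scalars}
Let $k=\mF_q$, $K=\mF_{q^2}$ and $a<q$, and let $\bP$ be flexible over $k$. Every weakly polynomial function of degree $\le a$ on $X$ extends to a weakly polynomial function $\mX(K)\to K$ of degree $\le a$ over $K$. Every polynomial of degree $\le a$ vanishing on $X$ vanishes on $\mX(K)$.
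\end{theorem}

The second step is a Nullstellensatz. Over a finite field our hypothesis concerns only $k$-linear combinations of the equations, and a $\bar k$-linear combination can have rank smaller by a factor of order $c$. The geometry can nevertheless be controlled.

\begin{proposition}\label{prime}
Let $k$ be finite, and let $\bQ$ consist of $N$ forms of degrees between $1$ and $d$, with $\ark(\bQ)\ge3\cdot11^dN$. Then $\bQ$ is a regular sequence generating a prime ideal.
\end{proposition}

\begin{proposition}\label{null}
Suppose that $k$ is algebraically closed and $\bP$ is flexible, or that $k$ is finite and $\ark(\bP)\ge6\cdot11^dL$. If $F$ vanishes on $X$ and $2\deg F<|k|$, then $F=\sum G_iP_i$ with $\deg G_i\le\deg F-d_i$.
\end{proposition}

The third step is the extension theorem over fields which are not too small.

\begin{theorem}\label{large}
Suppose that $k$ is algebraically closed and $\bP$ is flexible, or that $k$ is finite, $|k|\ge6a+2$ and $\ark(\bP)\ge6\cdot22^d(d+1)L$. Then $X$ has the property $\star_a$.
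\end{theorem}

\begin{proof}[Proof of Theorem \ref{explicit}, assuming the results above]
Cases (2) and (3) follow at once from Propositions \ref{flex} and \ref{null} and Theorem \ref{large}.

Let $k=\mF_q$. Analytic rank does not increase under restriction to subspaces \cite{Lo}. If $T$ is a non-trivial combination of the $\ti P_i$ over $\mF_{q^s}$, then for a suitable $\beta$ the restriction of $\Tr(\beta T)$ to $V$ is a non-trivial combination over $k$. Hence $\ark(\bP)$ drops by a factor of at most $s$ on passing to $\mF_{q^s}$. We may therefore apply Theorem \ref{scalars} twice. Since $q^4\ge6a+2$, we may then apply Theorem \ref{large} and Proposition \ref{null} over $\mF_{q^4}$. Finally, we apply a $k$-linear retraction $\mF_{q^4}\to k$ to the coefficients of the resulting polynomials.
\end{proof}

\begin{remark}
The theorem of \cite{KZ1} assumes $|k|>ad$, characteristic $0$ or $>d$, and a root of unity of large order. It is conjectured there that $r(a,d,c)$ is polynomial in $c$. This is proved in \cite[\S2]{KZ2}, in every characteristic, with a bound which still depends on $a$. That paper also proves the Nullstellensatz in degrees below $q/\prod d_i$. Number fields are considered in \cite{KZ3}. These proofs of $\star_a$ prescribe $\bP$ on a subspace whose dimension grows with $a$ and $c$. Here we never prescribe it on a space of dimension more than $29$.
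\end{remark}

\begin{remark}
That high rank forces a prime regular sequence is due to Ananyan and Hochster \cite{AH}; see \cite{KLP} for a linear bound over algebraically closed fields, and \cite{La} for finite fields. The pigeonhole argument in Section \ref{secprime} is modelled on Rydin Myerson's repulsion principle in the circle method \cite{RM}. Jets are a standard tool for complete intersections \cite{Mu}, and the ring $\mF_q[t]$ is used to compare ranks in \cite{BL}. Appendix \ref{almost} adapts the self-correction argument of Rubinfeld and Sudan \cite{RS}, which was carried over to varieties in \cite{KZ4}.
\end{remark}

\section{Proof of Theorem \ref{scalars}}

\subsection{Charts}
In this subsection $k$ may be finite or algebraically closed, and $f$ is weakly polynomial of degree $\le a<|k|$.

\begin{definition}
A \emph{chart} is a polynomial map $\Gamma:U_1\times U_2\to\mX$ over $k$ which is affine in each of its two arguments.
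\end{definition}

The function $f\circ\Gamma$ has degree $\le a$ in each argument, so it is given by a polynomial $F_\Gamma$ with the same property. No other polynomial of degree $<|k|$ in every coordinate represents $f\circ\Gamma$.

\begin{lemma}\label{det}
Let $\phi:U\to V$ be free of type $\sum_{\nu=1}^h\det(M_\nu)G_\nu$. Here the $M_\nu$ are $2\times2$ matrices of affine functions on $U$, the $i$-th component of $G_\nu$ has degree $\le d_i-2$, and $\dim U+4h\le29$. Then there is a chart $\Gamma(\alpha;u,\beta)$, with $\alpha,\beta\in(k^2)^h$ and $u\in U$, such that over every extension of $k$
\[
\Gamma(\alpha;u,\beta)=\phi(u)\quad\text{whenever } M_\nu(u)=\alpha_\nu\beta_\nu^T\text{ for all }\nu.
\]
\end{lemma}

\begin{proof}
Embed $U$ in $U\times{\rm Mat}_2^h$ by $u\mapsto(u,M_1(u),\dots,M_h(u))$. Extend $\phi$ to an affine map $\Phi(u,Y_1,\dots,Y_h)$ of type $\sum\det(Y_\nu)G_\nu(u)$, and put $\Gamma=\Phi(u,\alpha_1\beta_1^T,\dots,\alpha_h\beta_h^T)$.
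\end{proof}

The next lemma lets us compare two conics, or two quadric surfaces, by way of a third.

\begin{lemma}\label{link}
Let $y$ range over $k$ or $k^2$. Let $D(t,y)=\pi(t)+E(t,y)$ have degree $2$, with $\deg\pi=2$ and $E$ linear in $y$. Let $\Phi(t,y,y')$ be a free affine map such that the types of $\Phi(t,y,0)$ and $\Phi(t,0,y)$ are divisible by $D(t,y)$. Then $\Phi$ has an affine extension $\Psi(t,y,y',y'')$ such that the types of $\Psi(t,y,0,y'')$ and $\Psi(t,0,y,y'')$ are divisible by $D(t,y+y'')$.
\end{lemma}

\begin{proof}
Let $R$ be the type of $\Phi$, and write $R(t,y,0)=DG$ and $R(t,0,y)=DG'$. Setting $y=0$ gives $G(t,0)=G'(t,0)$. Choose $\Psi$ of type
\[
R(t,y,y')+E(t,y'')\bigl(G(t,y)+G'(t,y')-G(t,0)\bigr).\qedhere
\]
\end{proof}

\subsection{The quadratic extension}
Assume the hypotheses of Theorem \ref{scalars}. Write $K=k(\vt)$, and let $\pi(t)=t^2+p_1t+p_0$ be the minimal polynomial of $\vt$.

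\begin{claim}\label{welldef}
If $\Gamma,\Gamma'$ are charts and $b,b'$ are $K$-points with $\Gamma(b)=\Gamma'(b')$, then $F_\Gamma(b)=F_{\Gamma'}(b')$.
\end{claim}

\begin{proof}
Every $K$-point of an affine space $U$ is the value at $\vt$ of an affine map $k\to U$. So we may assume that both charts are defined on $k\times k$, and that $b=b'=(\vt,\vt)$. Put
\[
\eta(t_1,t_2)=(t_2-t_1,\ t_1t_2+p_1t_1+p_0),\qquad D(t,y)=\pi(t)+ty_1-y_2 .
\]
Then $(t_1,\eta)$ parametrizes the surface $D=0$, and $\eta(\vt,\vt)=0$. The polynomials $1,t_1,\eta_1,\eta_2$ are a basis of the bi-affine ones. The coefficients of $1$ and $t_1$ in a chart are determined by its value at $(\vt,\vt)$. Hence there is an affine map $\Phi:k^5\to V$ with
\[
\Gamma=\Phi(t_1,\eta,0),\qquad\Gamma'=\Phi(t_1,0,\eta).
\]
These formulas define two charts for every $\Phi$ of the same type, and $F_\Gamma(b)-F_{\Gamma'}(b)$ is a fixed linear combination of values of $f\circ\Phi$. By Corollary \ref{wlog} we may assume that $\Phi$ is free.

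Take $\Psi$ from Lemma \ref{link} and put
\[
\Omega(t_1,t_2,w)=\Psi(t_1,\eta-w,0,w),\qquad w\in k^2.
\]
This is a chart for both groupings $(t_1;t_2,w)$ and $(t_2;t_1,w)$. So $F_\Omega$ has degree $\le a$ in $(t_1,w)$ and in $(t_2,w)$. It follows that $F_\Omega(t_1,t_2,\eta)$ has degree $\le a$ in each $t_i$. It therefore equals $F_{\Gamma''}$, where $\Gamma''=\Psi(t_1,0,0,\eta)$. Also $F_\Omega(t_1,t_2,0)=F_\Gamma$. Since $\eta(b)=0$, we get $F_\Gamma(b)=F_{\Gamma''}(b)$. By symmetry $F_{\Gamma'}(b)=F_{\Gamma''}(b)$.
\end{proof}

Define $g:\mX(K)\to K$ by $g(\Gamma(b))=F_\Gamma(b)$, and by $g=0$ at points lying on no chart. Given $z=z_0+\vt z_1$ and $w=w_0+\vt w_1$ with $z_i,w_i\in V$, put
\[
\phi(t,s,u)=z_0+tz_1+sw_0+uw_1,\qquad\text{so that}\qquad z+sw=\phi(\vt,s,\vt s).
\]
Let $B$ be the set of $(z,w)$ for which $\phi$ is not free. Measured over $K$, it has $\cd(B)\ge2L$.

\begin{claim}\label{lines}
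If the line $z+sw$ lies in $\mX$ and $(z,w)\notin B$, then $z+sw=\Gamma(\alpha;b(s))$ for a chart $\Gamma$, a $K$-point $\alpha$ and a $K$-affine map $b$. In particular $g$ has degree $\le a$ on this line.
\end{claim}

\begin{proof}
Homogenize the $i$-th component of $\bP\circ\phi$ to degree $d_i$ with a variable $x_0$. Let $\xi_1=t-\vt x_0$ and $\xi_2=u-\vt s$. With their conjugates, these forms are coordinates over $K$. The homogenized type vanishes on $\{\xi_1=\xi_2=0\}$ and on the conjugate subspace. So it lies in the ideal generated by the four products $\xi_i\bar\xi_j$.

Let $\xi=\xi'-\vt\xi''$ and $\zeta=\zeta'-\vt\zeta''$ lie in $K\xi_1+K\xi_2$, with $\xi',\xi'',\zeta',\zeta''$ defined over $k$. Then
\[
\xi\bar\zeta-\bar\xi\zeta=(\vt-\bar\vt)\det M,\qquad M=\begin{pmatrix}\xi'&\zeta'\\ \xi''&\zeta''\end{pmatrix}.
\]
Comparing $(\xi,\zeta)$ with $(\vt\xi,\zeta)$, we see that these determinants have the same $K$-span as the $\xi_i\bar\xi_j$. Hence $\bP\circ\phi=\sum_{\nu=1}^4\det(M_\nu)G_\nu$. Applying a retraction $K\to k$, we may take the $G_\nu$ over $k$. On our line $M=(\vt,1)^T(\xi'',\zeta'')$. Now apply Lemma \ref{det}.
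\end{proof}

Since $q^2\ge2(a+1)$, Lemma \ref{correct} over $K$ turns $g$ into a weakly polynomial function $g'$. Let $x\in X$. The vectors $w_0+\vt w_1$ for which the plane $x+t_0w_0+t_1w_1$ lies in $\mX$ form a large set. Such a plane is a chart, with $U_1$ a point. So $g$ has degree $\le a$ on the corresponding line through $x$, and Lemma \ref{correct} gives $g'(x)=g(x)=f(x)$.

Finally, let $F$ be a polynomial of degree $\le a$ vanishing on $X$. Then $F\circ\Gamma=0$ for every chart, so $F$ vanishes on the lines of Claim \ref{lines}. By Lemma \ref{sizes}, these lines cover $\mX(K)$ outside a small set. By Lemma \ref{vanish}, $F$ vanishes on $\mX(K)$. This proves Theorem \ref{scalars}.\qed

\section{Proof of Proposition \ref{prime}}\label{secprime}

Here $k=\mF_q$ and $n=\dim V$. To be able to use induction on the degree, we prove a statement about jets.

\begin{proposition}\label{jets}
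Let $\bQ$ consist of $N$ forms of degrees between $1$ and $e$, with $\ark(\bQ)\ge11^eN$. Then for every $m$ the $mN$ coefficients of $\bQ(z_0+z_1t+\dots+z_{m-1}t^{m-1})$ modulo $t^m$ form a regular sequence on $V^m$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prime}, assuming Proposition \ref{jets}]
The family $\bQ(z)$, $d\bQ(z)v_1$, $d\bQ(z)v_2$ on $V^3$ has analytic rank $\ge\ark(\bQ)$. Indeed, if a combination involves $v_i$, restrict one argument of its multilinear form to the $v_i$-space and the others to the $z$-space. This gives a non-trivial combination of the $\ti Q_j$.

So this family defines a variety of dimension $3(n-N)$, and the cone $\{\bQ=0\}$ has dimension $n-N$. Over a point of the cone where $d\bQ$ is not onto, the pairs $(v_1,v_2)$ form a space of dimension $\ge2(n-N)+2$. Such points therefore have codimension $\ge2$ in the cone. By Serre's criterion the cone is normal. Being connected, it is integral.
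\end{proof}

We need one estimate.

\begin{lemma}\label{HK}
Let $F$ be a polynomial in $M$ variables over a finite field $K$, homogeneous of degree $e$ for some positive integer weights less than $e$. If $\{dF=0\}$ has codimension $\sigma$, then
\[
\Pr(F=0)=|K|^{-1}+O_{M,e}(|K|^{-\sigma/2}).
\]
\end{lemma}

\begin{proof}
When all weights are $1$, this is trivial for $\sigma\le2$. For $\sigma\ge3$ it is the theorem of Hooley and Katz \cite{Ho} for the projective hypersurface $F=0$; see \cite[Theorem 6.1]{GL} for the uniform constant.

We reduce to this case, as is done in a similar situation in \cite{Cl}. Replace each variable of weight $w\ge2$ by $\sum_{j=0}^My_{j1}\cdots y_{jw}$, in new variables. This substitution is a submersion outside codimension $2M+2$, so the new critical locus has codimension $\ge\sigma$. Its fibers over $K$ have equal sizes up to a factor $1+O(|K|^{-M})$, because $\mE\,\chi(y_1\cdots y_w)\le w/|K|$.
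\end{proof}

We prove Proposition \ref{jets} by induction on $e$. For $e=1$ the forms are linearly independent, and the statement is clear. Let $e\ge2$. Let $Q''$ be the family of the $N''$ forms of degree $e$, and $Q'$ the family of the other $N'$.

Let $A$ be a finite-dimensional commutative $\bar k$-algebra, and $\ell$ a linear functional on $A^{N''}$. Let $W_j(A,\ell)$ be the variety of tuples $(z,\mu,v_1,\dots,v_j)$, where $z,v_i\in V\otimes A$ and $\mu$ is a functional on $A^{N'}$, such that
\begin{equation}\label{W}
Q'(z)=0,\qquad dQ'(z)v_i=0,\qquad\ell\circ dQ''(z)=\mu\circ dQ'(z).
\end{equation}
Put $\nu=(n-N')\dim A$ and
\[
\rho_j(A,\ell)=(j+1)\nu-\dim W_j(A,\ell).
\]
This is additive for products of algebras, and is unchanged by scaling $\ell$. If $\kappa(z)$ is the dimension of the cokernel of $dQ'(z):V\otimes A\to A^{N'}$, then the kernel has dimension $\nu+\kappa(z)$.

Give $z$ and $v_i$ weight $1$, and give the part of $\mu$ paired with $Q'_i$ weight $e-\deg Q_i'$. These weights are positive, and all the systems below are homogeneous for them. Their dimensions are thus attained at the origin, and cannot decrease when a parameter is specialized.

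\begin{claim}\label{subadd}
$\rho_2(A,\ell_1-\ell_2)\le\rho_0(A,\ell_1)+\rho_0(A,\ell_2)$.
\end{claim}

\begin{proof}
Write the points of $W_0(A,\ell_1)\times W_0(A,\ell_2)$ as $(z,\mu_1,z+\ep v,\mu_2)$. Replace the equation $Q'(z+\ep v)=0$ by $(Q'(z+\ep v)-Q'(z))/\ep=0$, and specialize to $\ep=0$. We get the variety $W'$ of tuples with $(z,\mu_i)\in W_0(A,\ell_i)$ and $dQ'(z)v=0$. So
\[
\dim W'\ge2\nu-\rho_0(A,\ell_1)-\rho_0(A,\ell_2).
\]
A non-empty fiber of $W'$ over $z$ has dimension $\nu+3\kappa(z)$. The fiber of $W_2(A,\ell_1-\ell_2)$ over $z$ is then non-empty, of dimension $2\nu+3\kappa(z)$.
\end{proof}

\begin{claim}\label{repel}
Let $A=\bar k[t]/(g)$. Suppose that $\ell$ vanishes on $t^ik^{N''}$ for all $i<h$, and that $\lambda(b)=\ell(t^hb)$ is a non-zero $k$-valued functional on $k^{N''}$. Then $\rho_2(A,\ell)\ge5N(h+1)$.
\end{claim}

\begin{proof}
Take $g$ monic, of degree $S$. Then $h<S$. Replace $g$ by $\ep^Sg(t/\ep)$, and $\ell(t^ib)$ by $\ep^{i-h}\ell(t^ib)$ for $i<S$. For $\ep\ne0$ this does not change $\rho_2$. Specializing to $\ep=0$, we may assume that $A=\bar k[t]/(t^S)$, and that $\ell$ is $\lambda$ applied to the coefficient of $t^h$. Put $Q_\lambda=\lambda\circ Q''$.

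Evaluate the last equation of \eqref{W} on the subspaces $t^iV$. For $i>h$ its left side is zero. Replace $\mu$ by $\ep\mu$, divide the equations with $i>h$ by $\ep$, and specialize to $\ep=0$. The last equation becomes
\[
dQ_\lambda(z)\equiv0\pmod{t^{h+1}},\qquad\mu\circ t^{h+1}dQ'(z)=0.
\]
For a given $z$, the functional $\mu$ now ranges over a space of dimension at most $\kappa(z)+N'(h+1)$. Hence
\begin{equation}\label{W2}
\dim W_2(A,\ell)\le\dim W''-\nu+N'(h+1),
\end{equation}
where $W''$ is the variety of $(z,v_1,v_2,v_3)$ with $Q'(z)=0$, $dQ'(z)v_i=0$ and $dQ_\lambda(z)\equiv0\pmod{t^{h+1}}$.

Choose $w_1,\dots,w_{6N}\in V$ at random, and consider the family
\[
Q'(z),\qquad dQ'(z)v_i\ \ (i\le3),\qquad dQ_\lambda(z)w_j\ \ (j\le6N)
\]
of at most $10N$ forms of degree $<e$ on $V^4$. As before, a combination which involves some $v_i$, or involves no $w_j$, has analytic rank $\ge\ark(\bQ)$. There are at most $q^{7N}$ other combinations. The multilinear form of each is $\ti Q_\lambda(w,\cdot)+T$, with $T$ fixed and $w$ uniformly distributed. Averaging over $w$ first shows that its expected bias is at most the bias of $\ti Q_\lambda$. So for some choice of the $w_j$ the family has analytic rank at least
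\[
11^eN-7N\ge11^{e-1}\cdot10N.
\]
By induction its coefficients modulo $t^S$ form a regular sequence, and so does any subset of them. Thus $\dim W''\le4\nu-6N(h+1)$. Together with \eqref{W2}, this proves the claim.
\end{proof}

Now fix $m$ and put $A_0=\bar k[u]/(u^m)$. For $D\ge1$ let $\Lambda_D=\{\ell:\rho_0(A_0,\ell)\le2D\}$. It is a closed cone defined over $k$.

\begin{claim}\label{dim}
$\dim\Lambda_D<D$.
\end{claim}

\begin{proof}
Otherwise, by the Lang--Weil estimate, there is a field $K=\mF_{q^s}$ with $s\ge10$ and $|\Lambda_D(K)|\ge q^{sD}/2$. As a $k$-algebra, $K[u]/(u^m)\cong k[t]/(\pi^m)$, with $\pi$ irreducible of degree $s$. Its base change $A$ to $\bar k$ is $A_0^s$.

Distinct $\ell\in\Lambda_D(K)$ give distinct $k$-linear functionals $\Tr\circ\,\ell$. Over $\bar k$ such a functional is the direct sum of the conjugates of $\ell$, so $\rho_0(A,\Tr\circ\,\ell)\le2sD$. By the pigeonhole principle, two of them agree on $t^ik^{N''}$ for all $i<\lfloor(sD-2)/N\rfloor$. Their difference satisfies the hypothesis of Claim \ref{repel}, with $N(h+1)>sD-2$. Claims \ref{subadd} and \ref{repel} give $5(sD-2)<4sD$, which contradicts $s\ge10$.
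\end{proof}

Let $K/k$ be any finite extension, and let $z$ range over $V\otimes K[u]/(u^m)$. Put $F_\ell(z,\mu)=\ell(Q''(z))-\mu(Q'(z))$. Then
\[
|K|^{mN}\Pr_z(\bQ(z)=0)=\sum_\ell|K|^{mN'}\,\mE_\chi\mE_{z,\mu}\,\chi(F_\ell(z,\mu)),
\]
where $\ell,\mu$ are defined over $K$ and $\chi$ ranges over the non-trivial additive characters of $K$. Below, implied constants do not depend on $K$.

The term $\ell=0$ is $O(1)$, by the induction hypothesis for $Q'$. In general the average equals $(|K|\Pr(F_\ell=0)-1)/(|K|-1)$. The critical locus of $F_\ell$ is $W_0(A_0,\ell)$, of codimension $2mN'+\rho_0(A_0,\ell)$. By Lemma \ref{HK} the term indexed by $\ell$ is $O(|K|^{-\rho_0(A_0,\ell)/2})$. By Claim \ref{dim}, $\Lambda_1\subset\{0\}$, and each of the finitely many non-empty sets $\Lambda_{D+1}\setminus\Lambda_D$ contributes $O(|K|^D|K|^{-D})$.

So the sum is bounded. By Lang--Weil the $mN$ coefficients define a variety of codimension $mN$. This proves Proposition \ref{jets}.\qed

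\section{Proof of Proposition \ref{null}}\label{secnull}

In this section and the next, $\bP$ is flexible, by hypothesis or by Proposition \ref{flex}. A free point $v\in V$ extends to a line of type $(1-t)\bP(v)$. So $X$ is non-empty, and hence large.

\begin{definition}
A point $x\in X$ is \emph{good} if, for $l=1,2,3$, the tuples $(v_1,\dots,v_l)$ for which $x+\sum t_iv_i$ is not free form a set with $\cd\ge2L$.
\end{definition}

By Lemma \ref{sizes}, all points of $X$ outside three small sets are good. Fix a good point and move it to the origin. We call $(v_1,\dots,v_l)$ free if the map $\sum t_iv_i$ is free. Write $P_i=\sum_{e=1}^{d_i}P_{i,e}$, with $P_{i,e}$ homogeneous of degree $e$, and put
\[
T=\{v:P_{i,1}(v)=0\text{ for all }i\},\qquad C=\{v:P_{i,e}(v)=0\text{ for all }i,e\}.
\]
These are the tangent space and the cone of lines through the origin. A \emph{conic} is a map $\gamma(t)=tv+t^2w$ with values in $\mX$. Its tangent vector $v$ lies in $T$.

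\begin{lemma}\label{smooth}
If $v$ is free, the differentials $dP_{i,e}(v)$ are linearly independent.
\end{lemma}

\begin{proof}
Extend $tv$ to a map $tv+sw$ whose type is $\bP(tv)$ with $st^{e-1}$ added to the $i$-th component. Then $dP_{i,e}(v)w=1$, and the other differentials vanish on $w$.
\end{proof}

Suppose that $k$ is algebraically closed. The non-free vectors have codimension $\ge2L\ge dc+2$. So by Lemma \ref{smooth} any subfamily of the $P_{i,e}$ defines a complete intersection cone which is smooth in codimension $1$, and hence integral. In particular, a polynomial vanishing on $C$ lies in the ideal of the $P_{i,e}$.

Thus the $P_i^{\rm top}$ form a regular sequence generating a prime ideal. For finite $k$ the same holds by Proposition \ref{prime}. It is a standard consequence that $I=(P_1,\dots,P_c)$ is prime, and that each $F\in I$ equals $\sum G_iP_i$ with $\deg G_i\le\deg F-d_i$. It remains to show that $F\in I$. For algebraically closed $k$ this is Hilbert's Nullstellensatz.

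Let $k$ be finite, and suppose that $F\notin I$. The origin is a smooth point of $\mX$ by Lemma \ref{smooth}. So $F$ has a finite order $j$ there, and a non-zero leading form $\Lambda$ of degree $j$ on $T$. For every conic over $\bar k$,
\begin{equation}\label{lead}
F(tv+t^2w)=\Lambda(v)t^j+O(t^{j+1}).
\end{equation}

We first bound $j$. The conics over $k$ form a large set, so one of them has $(v,w)$ free. Extend $sv+yw$ to maps $sv+yw+y'w'$ of type $\bP(sv+yw)+y'G(s,y)$. This shows that the $dP_i(tv+t^2w)w'=G_i(t,t^2)$ can be arbitrary polynomials of degrees $\le2d_i-2$. So at this conic the equations for conics in $T\times V$ have independent differentials with respect to $w$. The tangent vectors of conics over $\bar k$ are therefore dense in $T\otimes\bar k$. By \eqref{lead}, $j\le2\deg F<|k|$.

Now let $v\in T$ be free, and write $\bP(tv)=t^2G(t)$. An extension $tv+yw$ of type $(t^2-y)G(t)$ gives a conic $\gamma$ over $k$ with tangent $v$. The polynomial $F\circ\gamma$ has degree $<|k|$ and vanishes on $k$, so $\Lambda(v)=0$. By Lemma \ref{vanish}, $\Lambda$ vanishes on $T$. Since $j<|k|$ we get $\Lambda=0$, a contradiction.\qed

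\section{Proof of Theorem \ref{large}}

We keep the notation of Section \ref{secnull}, and begin by choosing the origin.

\begin{lemma}\label{base}
There is a good point for which every polynomial of degree $\le3a$ vanishing on $C$ lies in the ideal of the $P_{i,e}$.
\end{lemma}

\begin{proof}
For algebraically closed $k$, we saw that any good point will do. Let $k=\mF_q$. With the origin at $x$, the multilinear form of a non-trivial combination $\sum_{d_i\ge e}\lambda_iP_{i,e}$ is $\partial_{h_1}\cdots\partial_{h_e}\sum\lambda_iP_i(x)$. Fewer than $d$ differences in $x$ turn it into a non-trivial combination of forms $\ti P_i$ of one degree. By Cauchy--Schwarz, the mean of its bias over $x\in V$ is at most $q^{-\ark(\bP)/2^d}$.

There are at most $q^L$ pairs $(e,\lambda)$. By Markov's inequality, for $x$ outside a small set the family $(P_{i,e})$ has analytic rank at least
\[
2^{-d}\ark(\bP)-2L\ge6\cdot11^d\,dL.
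\]
Some good $x$ has this property. The family has at most $dc$ members, so Proposition \ref{null} applies to it.
\end{proof}

Let $f$ be weakly polynomial of degree $\le a$.

\begin{lemma}\label{quadratic}
If $\gamma:k^2\to\mX$ has degree $\le2$, then $f\circ\gamma$ is a polynomial of degree $\le3a$.
\end{lemma}

\begin{proof}
Let $U$ be the $5$-dimensional affine space of symmetric $3\times3$ matrices with upper left entry $1$. Write $\gamma(s,t)=\phi(\xi\xi^T)$, where $\xi=(1,s,t)^T$ and $\phi:U\to V$ is affine. The conclusion is a family of linear relations among values of $f\circ\phi$. By Corollary \ref{wlog} we may assume that $\phi$ is free.

The homogeneous ideal of the Veronese surface is generated by six $2\times2$ minors, so Lemma \ref{det} applies with $h=6$. Each $2\times2$ submatrix of $\xi\xi^T$ equals $\alpha_\nu\beta_\nu^T$, with $\alpha_\nu,\beta_\nu$ affine in $(s,t)$. Hence $f\circ\gamma=F_\Gamma(\alpha;\xi\xi^T,\beta)$ has degree $\le a+2a$.
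\end{proof}

Let $\ord(f)$ be the least order of vanishing at $t=0$ of the polynomials $f\circ\gamma$, where $\gamma$ is a conic. It is at most $3a$, or else infinite.

\begin{claim}\label{zero}
If $\ord(f)=\infty$ then $f=0$.
\end{claim}

\begin{proof}
Let $v\in X$ be free, and write $\bP(tv)=(t^2-t)G(t)$. An extension $tv+yw$ of type $(t^2-t-y)G(t)$ gives the conic $tv+(t^2-t)w$, which passes through $v$. So $f(v)=0$. Now apply Lemma \ref{vanish}.
\end{proof}

It is therefore enough to prove the following: if $j=\ord(f)$ is finite, there is a polynomial $F$ of degree $\le a$ with $\ord(f-F)>j$. Note that if $\gamma$ is as in Lemma \ref{quadratic} and $\gamma(0)=0$, then $f\circ\gamma$ has no terms of degree $<j$. This is because the restrictions of $\gamma$ to lines through $0$ are conics.

\begin{claim}\label{tangent}
For a conic $tv+t^2w$, the coefficient of $t^j$ in $f(tv+t^2w)$ depends only on $v$.
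\end{claim}

\begin{proof}
Let $tv+t^2w'$ be another conic. By Corollary \ref{wlog} we may assume that $(v,w,w')$ is free. Lemma \ref{link}, with $D=t^2-y$, gives a vector $w''$ such that
\[
\gamma(t,s)=tv+t^2w+s(w''-w)
\]
takes values in $\mX$, and likewise with $w'$ in place of $w$. Since $f\circ\gamma$ has no terms of degree $<j$, the substitutions $s=0$ and $s=t^2$ give the same coefficient of $t^j$. Both resulting polynomials have degree $\le6a<|k|$, so they are the polynomials of $f$ on the conics $(v,w)$ and $(v,w'')$. The same argument applies to $(v,w')$ and $(v,w'')$.
\end{proof}

Denote this coefficient by $\lambda(v)$. Put $\lambda(v)=0$ if $v\in T$ is tangent to no conic.

\begin{claim}\label{planes}
If $(v,v')\in T^2$ is free, then $\lambda(sv+tv')$ is a form of degree $j$ in $(s,t)$. If moreover $v\in C$, its degree in $s$ is at most $a$.
\end{claim}

\begin{proof}
Write $\bP(sv+tv')=s^2G_1+stG_2+t^2G_3$. An extension of type
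\[
(s^2-y_1)G_1+(st-y_2)G_2+(t^2-y_3)G_3
\]
gives a map $\gamma=sv+tv'+s^2w_1+stw_2+t^2w_3$ with values in $\mX$. Then $\lambda(sv+tv')$ is the part of degree $j$ of $f\circ\gamma$. If $v\in C$, we can take $G_1=0$ and omit $y_1$ and $w_1$. Then $\gamma$ is affine in $s$, so $f\circ\gamma$ has degree $\le a$ in $s$.
\end{proof}

We have $|k|\ge2(j+1)$. By Claim \ref{planes} and Lemma \ref{correct}, $\lambda$ agrees outside a small set with a polynomial $\Lambda$ of degree $\le j$ on $T$. The function $(v,w)\mapsto\lambda(v)-\Lambda(v)$ is weakly polynomial of degree $\le3a$ on the variety of conics, because $\lambda(v)$ is a fixed linear combination of the values $f(tv+t^2w)$. By Lemma \ref{vanish} it vanishes for every conic. Since $\lambda(tv)=t^j\lambda(v)$ for tangent vectors of conics, we may replace $\Lambda$ by its homogeneous part of degree $j$.

Let $Q=(Q_{i,e})$ be the family of restrictions to $T$ of the $P_{i,e}$ with $e\ge2$, and let $J$ be the ideal they generate.

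\begin{claim}\label{power}
If $j>a$ then $\Lambda\in J^{j-a}$.
\end{claim}

\begin{proof}
Suppose that $\Lambda\in J^m$ with $0\le m<j-a$. Write $\Lambda=\sum_{|\alpha|=m}g_\alpha Q^\alpha$, with forms $g_\alpha$ of degree $\le j$. For $(v,v')\in C\times T$, the coefficient of $t^m$ in $\Lambda(v+tv')$ is
\[
\sum_{|\alpha|=m}g_\alpha(v)\,(dQ(v)v')^\alpha .
\]
By Claim \ref{planes} it vanishes when $(v,v')$ is free. By Lemma \ref{vanish} it vanishes on all of $C\times T$. If $v$ is free, the $dQ_{i,e}(v)$ are independent on $T$ by Lemma \ref{smooth}, so $g_\alpha(v)=0$. By Lemma \ref{vanish} again, $g_\alpha$ vanishes on $C$. By Lemma \ref{base} it lies in $J$. Thus $\Lambda\in J^{m+1}$.
\end{proof}

For $2\le e\le d_i$ put $H_{i,e}=-(P_{i,1}+\dots+P_{i,e-1})$. This polynomial has degree $\le e-1$, and modulo $P_i$ it equals $P_{i,e}+\dots+P_{i,d_i}$. So on any conic
\[
H_{i,e}(tv+t^2w)=Q_{i,e}(v)t^e+O(t^{e+1}).
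\]
Let $m=\max(j-a,0)$, and write $\Lambda=\sum_{|\alpha|=m}g_\alpha Q^\alpha$ with every term homogeneous of degree $j$. Extend the $g_\alpha$ to forms on $V$, and put
\[
F=\sum_{|\alpha|=m}g_\alpha H^\alpha .
\]
Then $\deg F\le j-m\le a$, and $F(tv+t^2w)=\Lambda(v)t^j+O(t^{j+1})$ on every conic. Hence $\ord(f-F)>j$. This proves Theorem \ref{large}.\qed

\appendix

\section{Counting free maps}\label{counting}

We prove Proposition \ref{flex}. Over an algebraically closed field we use two results of \cite{KLP}, for $e\ge2$. The first is also in \cite{CM}.
\begin{enumerate}
\item[(a)] The partition rank of an $e$-linear form $T$ is at most $2^{e-1}$ times the codimension of $\{(h_1,\dots,h_{e-1}):T(h_1,\dots,h_{e-1},\cdot)=0\}$.
\item[(b)] If the characteristic does not divide $e$, the Schmidt rank of a form $F$ of degree $e$ is at most $e-1$ times the codimension of $\{dF=0\}$.
\end{enumerate}

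Write $\Phi(t)=u_0+\sum_{j=1}^{29}t_ju_j$, $\phi=(u_0,\dots,u_l)$ and $w=(u_{l+1},\dots,u_{29})$. Let $G_{i,\kappa}(\phi,w)$ be the coefficient of $t^\kappa$ in $P_i\circ\Phi$, where $|\kappa|\le d_i$ and $\kappa_j>0$ for some $j>l$. There are $N\le L$ such polynomials. The map $\phi$ is free as soon as $w\mapsto G(\phi,w)\in k^N$ is onto.

For $0\ne\lambda\in k^N$ let $G_\lambda=\sum\lambda_{i,\kappa}G_{i,\kappa}$. Let $e$ be the largest $d_i$ occurring in this sum. Choose $\kappa$ with $\lambda_{i,\kappa}\ne0$ for some $i$ with $d_i=e$, and choose $j>l$ with $\kappa_j>0$. Put
\[
\kappa_0=e-|\kappa|,\qquad F=\sum_{d_i=e}\lambda_{i,\kappa}P_i^{\rm top}.
\]
Then $\deg G_\lambda\le e$. The component $G^*$ of $G_\lambda$ of multidegree $(\kappa_0,\dots,\kappa_{29})$ equals the corresponding component of $F(u_0+\dots+u_{29})$. So taking $\kappa_s$ differences in $u_s$, for every $s$, turns $G_\lambda$ into $\ti F$.

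\subsection*{Finite fields}
Let $S_\lambda(\phi)=\mE_w\chi(G_\lambda(\phi,w))$. Write $\mE_\phi|S_\lambda|=\mE_{\phi,w}\theta(\phi)\chi(G_\lambda)$ with $|\theta|=1$. Apply Cauchy--Schwarz once for each of the $e$ differences above. A difference in $u_j$ removes $\theta$, so
\[
\mE_\phi|S_\lambda|\le(\mE\,\chi(\ti F))^{1/2^e}\le q^{-6L}.
\]
Hence, outside a set of $\phi$ of density $\le q^{-4L}$, we have $|S_\lambda(\phi)|\le q^{-L}$ for all $\lambda\ne0$. For such $\phi$, Fourier inversion shows that $G(\phi,\cdot)$ takes every value.

\subsection*{Algebraically closed fields}
Let $Y_\lambda=\{\nabla_{u_j}G_\lambda=0\}\subset V^{30}$. We claim that its codimension $\sigma$ is at least $6L$. If $e=1$ it is empty, so assume that $e\ge2$ and $Y_\lambda\ne\emptyset$.

Consider case (2) of Theorem \ref{explicit}. Near a general point of a largest component, the set $Y_\lambda$ is cut out by $\sigma$ equations. Omit one difference in $u_j$, and consider the parallelepipeds $(u;h_1,\dots,h_{e-1})$ in the directions of the other $e-1$ differences. Those with all vertices in $Y_\lambda$ form a set of codimension $\le2^{e-1}\sigma$. On this set $\ti F(h_1,\dots,h_{e-1},\cdot)=0$. By (a), $\pr(\bP)\le4^d\sigma$.

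In case (3), choose $(\kappa_0,\dots,\kappa_{29})$ lexicographically largest. Then $G^*$ is the initial form of $G_\lambda$ for suitable positive weights on the $u_s$. So the cone $\{\nabla_{u_j}G^*=0\}$ has codimension $\le\sigma$. On the diagonal $u_0=\dots=u_{29}$, the gradient $\nabla_{u_j}G^*$ is a non-zero multiple of $dF$. Hence $\{dF=0\}$ has codimension $\le\sigma$ in $V$. By (b), $r(\bP)\le d\sigma$. The claim follows in both cases.

Let $\Sigma$ be the closed set where the Jacobian of $G$ with respect to $w$ has rank $<N$. It is the union over $\lambda$ of the sets $\{\nabla_wG_\lambda=0\}\subset Y_\lambda$, so it has codimension $\ge5L$. For $\phi$ outside a set of codimension $\ge4L$, its fiber $\Sigma_\phi$ has codimension $>L\ge N$. Then no component of $\{w:G(\phi,w)=0\}$ lies in $\Sigma_\phi$, so this variety has codimension $N$. The $G_{i,\kappa}$ are homogeneous in $w$, and some $N$-dimensional subspace meets their zero set only at $0$. On this subspace $G(\phi,\cdot)$ is a finite map to $k^N$, so it is onto.\qed

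\section{From almost all to all}\label{almost}

\begin{lemma}\label{sizes}
\begin{enumerate}
\item A non-empty set defined by at most $(d+1)^7c$ equations of degree $\le d$ is large.
\item A large set is not covered by a finite family of at most $|k|^3$ small sets.
\item Taking the preimage under a surjective affine map preserves $\cd$.
\item If $B\subset k^{N_1}\times k^{N_2}$ has $\cd\ge2s$, the points of $k^{N_1}$ whose fiber has $\cd<s$ form a set with $\cd\ge s$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Warning's second theorem, or by Krull's theorem, a non-empty set defined by $M$ equations of degree $\le d$ has $\cd\le dM$. This gives (1). The other parts follow by counting points or dimensions.
\end{proof}

Below, $\mY$ is defined in a vector space by equations of degree $\le d$, and $Y=\mY(k)$.

\begin{lemma}\label{vanish}
Suppose that $\mY$ is defined by at most $(d+1)^5c$ equations. If $g$ is weakly polynomial on $Y$ of degree $\le a<|k|$ and vanishes outside a small set $B$, then $g=0$.
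\end{lemma}

\begin{proof}
There is a finite set $\Theta\subset k^2\setminus\{0\}$ such that every polynomial of degree $\le a$ vanishing on $\Theta$ vanishes at $0$. For infinite $k$, take $a+1$ points on a line through $0$. For $k=\mF_q$, take all non-zero points, since a polynomial of degree $<2(q-1)$ sums to zero over $k^2$.

Given $z\in Y$, the pairs $(w,w')$ for which the plane $z+sw+tw'$ lies in $\mY$ form a large set. By Lemma \ref{sizes}, one of them satisfies $z+sw+tw'\notin B$ for all $(s,t)\in\Theta$. Hence $g(z)=0$.
\end{proof}

\begin{corollary}\label{wlog}
Let $\bP$ be flexible and let $f$ be weakly polynomial on $X$ of degree $<|k|$. Let $R$ be a type on $k^l$, $l\le5$, and let $p_\nu\in k^l$ be finitely many zeros of $R$. Suppose that a relation $\sum c_\nu f(\phi(p_\nu))=0$, with coefficients in an extension of $k$, holds for all free $\phi$ of type $R$. Then it holds for all $\phi$ of type $R$. For $l\le3$ the same is true among the maps sending $0$ to a given good point.
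\end{corollary}

\begin{proof}
Taking coordinates in a basis of the extension, we may assume that $c_\nu\in k$. The left side is a weakly polynomial function of $\phi$ on the scheme $\{\bP\circ\phi=R\}$. Apply Lemma \ref{vanish}.
\end{proof}

We write $(z,w)$ for the line $t\mapsto z+tw$.

\begin{lemma}\label{correct}
Suppose that $\mY\subset V$ is defined by $c$ equations and that $|k|\ge2(a+1)$. Let $g:Y\to k$ have degree $\le a$ on every line of $\mY$ outside a set $B\subset V^2$ with $\cd(B)\ge2L$. Then there is a weakly polynomial function $g'$ of degree $\le a$ which equals $g$ outside a small set. Moreover, $g'(z)=g(z)$ whenever there is a large set of $w$ for which $(z,w)$ is a line of $\mY$ on which $g$ has degree $\le a$.
\end{lemma}

\begin{proof}
Fix $\Theta\subset k\setminus\{0\}$ of size $a+1$, and constants $c_t$ such that $h(0)=\sum_{t\in\Theta}c_th(t)$ whenever $\deg h\le a$. There are small sets $B_1,B_2\subset V$ such that the fibers of $B$ over $z\notin B_1$ and over $w\notin B_2$ are small. Call $w$ \emph{suitable} for $z\in Y$ if $(z,w)$ lies in $\mY$, $w\notin B_2$, and $z+tw\notin B_1$ for all $t\in\Theta$. Suitable vectors exist by Lemma \ref{sizes}. Define
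\[
g'(z)=\sum_{t\in\Theta}c_tg(z+tw),\qquad w\text{ suitable for }z.
\]

To see that this does not depend on $w$, let $w_1,w_2$ be suitable. By Lemma \ref{sizes} there is a vector $u$ such that, for $i=1,2$, the plane $z+tw_i+su$ lies in $\mY$ and the lines $(z+tw_i,u)$ and $(z+tu,w_i)$, $t\in\Theta$, are outside $B$. Then
\[
\sum_tc_tg(z+tw_i)=\sum_{s,t}c_sc_tg(z+tw_i+su)=\sum_sc_sg(z+su).
\]
So $g'$ is well defined, and $g'(z)=g(z)$ if $g$ has degree $\le a$ on $(z,w)$ for some suitable $w$. By Lemma \ref{sizes} such a $w$ exists when $z\notin B_1$, and also under the last hypothesis of the lemma.

Let $(z,w)$ be any line of $\mY$, and let $\Theta'\subset k$ have $a+2$ elements. By Lemma \ref{sizes} there are $u,u'$ such that
\begin{itemize}
\item the surface $z+sw+t(u+su')$ lies in $\mY$;
\item $(z+tu,w+tu')\notin B$ for $t\in\Theta$;
\item $u+su'$ is suitable for $z+sw$ for $s\in\Theta'$.
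\end{itemize}
For $s\in\Theta'$ we get $g'(z+sw)=\sum_tc_tg(z+tu+s(w+tu'))$, which is a polynomial of degree $\le a$ in $s$. As $\Theta'$ is arbitrary, $g'$ has degree $\le a$ on every line of $\mY$.

Finally, when $|k|\ge2(a+1)$, a function on $k^m$ which has degree $\le a$ on every line is a polynomial of degree $\le a$. This is classical for infinite fields, and follows from \cite[Theorem 1]{KR} for finite fields. So $g'$ is weakly polynomial.
\end{proof}

\end{document}
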